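\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\fU}{\mathfrak{U}}
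\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\rig}{_{\mathrm{rig}}}
\newcommand{\rigc}{_{\mathrm{rig,c}}}
\newcommand{\Om}[1]{\Omega^{\bullet}_{#1}}
\newcommand{\WOm}[2]{W_{#1}\Omega^{\bullet}_{#2}}
\newcommand{\otimesh}{\mathbin{\widehat{\otimes}}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\riso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[Rigid and de Rham-Witt cohomologies]{A homotopy proof of the comparison
between rigid and de Rham-Witt cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed subscheme of a smooth scheme $Y$ over a perfect field of
characteristic $p>0$. Berthelot proved that the de Rham complex of the tube of $X$ is
quasi-isomorphic to a de Rham-Witt complex of $Y$ with coefficients, which therefore
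computes rigid cohomology when $X$ is proper. We give a short proof of his theorem, in
full generality. In toric coordinates, an explicit homotopy retracts the de Rham-Witt
complex of any module with integrable connection onto its de Rham complex. This homotopy
requires no flatness, and it passes to all the limits that occur in the theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\setcounter{subsection}{1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $W$, and put
$W_n=W/p^nW$, $K=W[1/p]$. By the theorem of Bloch and Illusie (\cite{Bl77},
\cite[II, 1.4]{Il79}), the de Rham-Witt complex of a proper and smooth $k$-scheme
computes its crystalline cohomology. In \cite{Be12}, Berthelot extended the rational form
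of this theorem to singular schemes. To a closed immersion $X\inj Y$ into a smooth
$k$-scheme he attached an algebra $\sA^W_{X,Y}$, a Witt vector analogue of the algebra of
functions on the tube of $X$, and for proper $X$ he obtained a functorial isomorphism
\begin{equation}\label{fIntro}
H^*\rig(X/K)\riso H^*(X,\sA^W_{X,Y}\otimesh_{W\sO_Y}\WOm{}{Y}).
\end{equation}
It comes from an isomorphism in the derived category of sheaves on $X$, which exists
whether or not $X$ is proper \cite[Theorem 5.2]{Be12}. The purpose of this article is to
give a simpler proof of that theorem, restated below as Theorem \ref{Main}. The
hypotheses, the complexes and the comparison morphism are those of \cite{Be12}.

The complex in \eqref{fIntro} has the form
\begin{equation}\label{fShape}
\varprojlim_m\Bigl(K\otimes_W\varprojlim_n\,
\bigl(\sP^{(m)\,W}_{X,Y,n}\otimes_{W_n\sO_Y}\WOm{n}{Y}\bigr)\Bigr),
\end{equation}
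where the coefficients are divided power envelopes of infinitesimal neighbourhoods of
$X$. Berthelot's proof, the only earlier one known to us, has two difficulties to
overcome. The first is flatness. The comparison theorems with coefficients of \'Etesse
\cite[II, 2.1]{Et88} and Langer-Zink \cite[Theorem 3.8]{LZ04} concern flat crystals.
Berthelot extends them to crystals flat over $W_n$, by means of Tor-independence theorems
and Cartier descent. As divided power envelopes may have $p$-torsion, he must then build
a second system of crystals from their torsion free quotients, and compare the two
systems. The second difficulty is that inverse limits do not preserve
quasi-isomorphisms. Each limit in \eqref{fShape} thus needs a Mittag-Leffler argument,
and the outer one needs completeness and density statements as well.

Both difficulties are removed by Theorem \ref{Homotopy}. Suppose that $Y$ is affine and
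\'etale over a torus, and let $Y_n$ be the resulting lifting over $W_n$. For
\emph{every} $\sO_{Y_n}$-module $\sM$ with integrable connection, we show that
\begin{equation}\label{fIntroTau}
\sM\otimes_{\sO_{Y_n}}\Om{Y_n}\lra\sM\otimes_{\sO_{Y_n}}\WOm{n}{Y}
\end{equation}
is a homotopy equivalence, with an inverse and a homotopy that are functorial in $\sM$
and $n$. Indeed, the target is graded by weights modulo $\Z^r$, and the source is the
summand of class $0$. On any other summand, a suitable contraction $h$ makes
$\nabla h+h\nabla$ congruent modulo $p$ to an integer prime to $p$, hence invertible.
Every additive functor preserves homotopy equivalences, so the operations in
\eqref{fShape} can be applied with nothing to check.

About the de Rham-Witt complex, we use its description for a torus and \'etale base
change. About rigid cohomology, we use the two facts on which its definition rests:
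Kiehl's vanishing theorem and independence of the embedding. No comparison theorem for
crystalline cohomology and no result of \cite{Be12} is assumed in the proof.

Several of the ingredients are borrowed. The splitting of the de Rham-Witt complex into
an integral part and an acyclic fractional part goes back to Deligne and Illusie
\cite[I, 2]{Il79}. It is a basic tool in \cite{LZ04} and \cite{DLZ11}, and it is applied
to connections of finite rank in \cite{Er13} and \cite{MB25}. Inverting
$\nabla h+h\nabla$ is a classical device for logarithmic connections with non-integral
residues (see \cite[\S2]{EV92}). Our contribution is to observe that it works on the
fractional part at each finite level, for arbitrary coefficients, and that this suffices
for Berthelot's theorem. Proposition \ref{Tube}, the comparison morphism and the use of
diagonal embeddings and \v{C}ech complexes are taken from \cite{Be12}; we include the
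proofs. Finally, Dodd \cite{Do23} has computed the direct images of very general
coefficients with the de Rham-Witt complex modulo $p^n$, through a theory of Witt
differential operators which we do not use.

Section \ref{sHomotopy} contains the construction of the homotopy. In section
\ref{sCoeff} we translate it into the language of crystals. We note in passing that the
flatness and regularity hypotheses can be dropped from the comparison theorems over $W_n$
of \cite[3.6, 3.10]{Be12}. Section \ref{sRigid} expresses the functions on a tube in
terms of divided power envelopes. The comparison theorem and its variant with compact
supports are proved in section \ref{sMain}.

\medskip
\noindent\textbf{General conventions}

1) As in the main theorem of \cite{Be12}, schemes and formal schemes are separated and
quasi-compact, and formal schemes over $W$ are $p$-adic unless otherwise stated. The
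reduction modulo $p^n$ of $\PP$ (resp.\ $\Y$) is written $P_n$ (resp.\ $Y_n$).
Differentials and connections are relative to $W$ or $W_n$. Divided powers are compatible
with those of $pW$.

2) The subscript $K$ stands for $K\otimes_W-$. Our schemes have noetherian underlying
spaces, so this operation on sheaves commutes with taking sections. A sheaf supported in
a closed subset $X$ is regarded as a sheaf on $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A homotopy on the de Rham-Witt complex}\label{sHomotopy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall the description of $\WOm{n}{Y}$ in toric coordinates, and deduce that
\eqref{fIntroTau} is a homotopy equivalence.

\subsection{}\label{tF}
Let $\PP$ be a smooth formal $W$-scheme, and let $F$ be a lifting to $\PP$ of the
absolute Frobenius of $P_1$, semi-linear for the Frobenius $\sigma$ of $W$. The ring
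homomorphism $\sO_{\PP}\to W\sO_{\PP}$ with ghost components $\Id,F,F^2,\ldots$ induces
homomorphisms of $W_n$-algebras
\[ t_F:\sO_{P_n}\lra W_n\sO_{P_1} \]
lifting the identity of $\sO_{P_1}$ \cite[0, 1.3]{Il79}. They are compatible for varying
$n$ and functorial in $(\PP,F)$. If $F(x)=x^p$, then $t_F(x)$ is the Teichm\"uller
representative of $x$ mod $p$. We also write $t_F$ for the induced morphism of
differential graded algebras $\Om{P_n}\to\WOm{n}{P_1}$.

\begin{defn}\label{Small}
Put $R=W[T_1^{\pm1},\ldots,T_r^{\pm1}]$ and $R_n=R/p^nR$. A $k$-scheme $Y$ is
\emph{small} if it is affine and admits an \'etale morphism to $\Spec R_1$ for some $r$.
\end{defn}

An affine open subset of a small scheme is small. The small open subsets of a smooth
$k$-scheme form a basis of its topology: take \'etale coordinates near a point, and add
$1$ to those which vanish there.

For a small scheme $Y$ we always fix such an \'etale morphism. It lifts uniquely to an
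\'etale morphism $\Y\to\Spf\widehat R$, and $\Y$ has a unique Frobenius lifting $F$ with
$F(T_j)=T_j^p$ for all $j$. We call $(\Y,F)$ the \emph{toric lifting} of $Y$, and regard
$\WOm{n}{Y}$ as an $\sO_{Y_n}$-algebra through $t_F$.

\subsection{}\label{Forms}
Let $\Lambda$ be the exterior algebra over $W$ on the symbols $\xi_j=d\log T_j$,
$1\le j\le r$. Consider the differential graded algebra
\[ \bigoplus_{w\in\Z[1/p]^r}T^w\Lambda_K,\qquad
d(T^w\lambda)=T^w\sum_j w_j\,\xi_j\wedge\lambda, \]
with the operator $V(T^w\lambda)=p\,T^{w/p}\sigma^{-1}(\lambda)$, where $\sigma$ fixes
the $\xi_j$. Deligne's complex of integral forms is the subalgebra
\[ E=\bigoplus_w E(w),\qquad
E(w)=\{\omega\in T^w\Lambda\ |\ d\omega\in T^w\Lambda\}. \]
It is stable under $d$ and $V$. Elements of $E(w)$ are said to have \emph{weight} $w$.
Illusie's theorem \cite[I, 2.5]{Il79} states that $V^nE+dV^nE$ is a differential graded
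ideal, and that there are isomorphisms of differential graded $W$-algebras
\begin{equation}\label{fTorus}
E_n:=E/(V^nE+dV^nE)\riso\WOm{n}{R_1},
\end{equation}
compatible for varying $n$ and sending $T_j$ to its Teichm\"uller representative. (One
passes from $\mathbb{F}_p$ to $k$ by extension of scalars \cite[I, 1.9.2]{Il79}.) The
algebra $E_n$ inherits the grading by weights, with components
\begin{equation}\label{fWeight}
E_n(w)=E(w)\big/\bigl(V^nE(p^nw)+dV^nE(p^nw)\bigr).
\end{equation}
For $w\in\Z^r$ we have $E(w)=T^w\Lambda$, and the denominator is $p^nT^w\Lambda$.

\begin{lem}\label{Etale}
If $Y$ is small, then $t_F$ and \eqref{fTorus} induce an isomorphism of graded algebras
$\sO_{Y_n}\otimes_RE_n\riso\WOm{n}{Y}$.
\end{lem}

\begin{proof}
Let $\Spec B\subset Y$ be an affine open subset, and $\Spec B_n\subset Y_n$ its lifting.
Since $B$ is \'etale over $R_1$, the ring $W_n(B)$ is \'etale over $W_n(R_1)$, and
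\[ W_n(B)\otimes_{W_n(R_1)}R_1=B,\qquad
W_n(B)\otimes_{W_n(R_1)}\WOm{n}{R_1}=\WOm{n}{B} \]
\cite[0, 1.5.8 and I, 1.14]{Il79}. It remains to see that
$B_n\otimes_RW_n(R_1)\to W_n(B)$ is bijective. This is a morphism of \'etale
$W_n(R_1)$-algebras, and modulo the nilpotent ideal $VW_{n-1}(R_1)$ it is the identity of
$B$.
\end{proof}

\subsection{}\label{Conn}
Let $Y$ be small, and let $\sM$ be an $\sO_{Y_n}$-module with an integrable connection
$\nabla x=\sum_j\theta_j(x)\otimes d\log T_j$. Extending scalars in its de Rham complex
along $t_F:\Om{Y_n}\to\WOm{n}{Y}$ gives a complex $\sM\otimes_{\sO_{Y_n}}\WOm{n}{Y}$,
with differential
\begin{equation}\label{fNabla}
\nabla(x\otimes\omega)=\sum_j\theta_j(x)\otimes\xi_j\omega+x\otimes d\omega,
\end{equation}
and a morphism of complexes
\begin{equation}\label{fTau}
\tau=\Id\otimes t_F:\ \sM\otimes_{\sO_{Y_n}}\Om{Y_n}\lra
\sM\otimes_{\sO_{Y_n}}\WOm{n}{Y}.
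\end{equation}
These are functorial in the pair $(n,\sM)$, if we define a morphism
$(n,\sM)\to(n',\sM')$, for $n'\le n$, to be a horizontal $\sO_{Y_n}$-linear map
$\sM\to\sM'$.

\begin{thm}\label{Homotopy}
In the situation of {\normalfont\ref{Conn}}, there exist a $W$-linear morphism of
complexes $\rho$ from the target of $\tau$ to its source, and a $W$-linear endomorphism
$H$ of degree $-1$ of the target, both functorial in $(n,\sM)$, such that
\[ \rho\tau=\Id,\qquad \Id-\tau\rho=\nabla H+H\nabla. \]
\end{thm}

\begin{proof}
For a class $\chi\in(\Z[1/p]/\Z)^r$, put $E_n[\chi]=\bigoplus_{w\in\chi}E_n(w)$. This is
an $R$-submodule of $E_n$, stable under $d$ and under multiplication by the $\xi_j$. By
Lemma \ref{Etale} and \eqref{fNabla}, we get a decomposition into subcomplexes
\[ \sM\otimes_{\sO_{Y_n}}\WOm{n}{Y}=\bigoplus_\chi\sM\otimes_RE_n[\chi]. \]
By the last sentence of \ref{Forms}, $E_n[0]=\Om{R_n}$, and $\tau$ is the inclusion of
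the summand of index $0$. Let $\rho$ be the projection onto this summand, and let $H$ be
zero on it. We have to contract the other summands.

Fix $\chi\ne0$. Choose an index $i$, depending only on $\chi$, such that $\chi_i\ne0$,
and let $p^e$ be the order of $\chi_i$, so that $e\ge1$. For $w\in\chi$, the numbers
$p^ew_i$ are integers, all congruent modulo $p$ to one integer $b$ prime to $p$. Let
$\iota$ be the $K$-linear antiderivation of $\Lambda_K$ with $\iota(\xi_j)=\delta_{ij}$,
and put $h(T^w\lambda)=p^e\,T^w\iota(\lambda)$ for every weight $w$. The operator $h$ is
$R$-linear and commutes with $V$. For $\omega\in T^w\Lambda_K$ it satisfies
\begin{equation}\label{fCartan}
\xi_j\,h\omega+h(\xi_j\omega)=p^e\delta_{ij}\,\omega,\qquad
dh\omega+hd\omega=p^ew_i\,\omega .
\end{equation}

Let us check that $h$ acts on $E_n[\chi]$. If $p^ew_i\in\Z$ and $\omega\in E(w)$, then
$h\omega$ and $dh\omega=p^ew_i\omega-hd\omega$ lie in $T^w\Lambda$, so
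$h\omega\in E(w)$. Thus, for $w\in\chi$, both $E(w)$ and $E(p^nw)$ are stable under $h$.
So is the denominator of \eqref{fWeight}, because for $\eta\in E(p^nw)$ we have
\[ hV^n\eta=V^nh\eta,\qquad h\,dV^n\eta=p^ew_i\,V^n\eta-dV^nh\eta . \]

Since $h$ is $R$-linear, $\Id\otimes h$ is defined on $\sM\otimes_RE_n[\chi]$. We denote
it again by $h$, and put $L=\nabla h+h\nabla$. For $\omega$ of weight $w\in\chi$,
formulas \eqref{fNabla} and \eqref{fCartan} give
\begin{equation}\label{fL}
L(x\otimes\omega)=\bigl(p^e\theta_i(x)+p^ew_i\,x\bigr)\otimes\omega .
\end{equation}
Hence the additive map $L-b$ has its image in $p\,(\sM\otimes_RE_n[\chi])$. Therefore
$(L-b)^n=0$, and $L$ is invertible. It commutes with $\nabla$, because $\nabla^2=0$.
Setting $H=hL^{-1}$ on this summand, we obtain
\[ \nabla H+H\nabla=(\nabla h+h\nabla)L^{-1}=\Id . \]

The decomposition, $\nabla$ and $h$ are functorial in $(n,\sM)$. The same then holds for
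$\rho$, $L$, $L^{-1}$ and $H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coefficients in a crystal}\label{sCoeff}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $Y$ is a smooth $k$-scheme. We recall why the de Rham-Witt complex of a
crystal on $Y$ is locally of the form considered in \ref{Conn}.

\subsection{}\label{Crystal}
Let $\sE$ be a crystal in $\sO_{Y/W_n}$-modules. Its value on a PD-thickening $T$ carries
an integrable connection with values in the PD-differentials of $T$, functorially in $T$.
This applies to $W_nY=(|Y|,W_n\sO_Y)$, with the canonical divided powers on
$VW_{n-1}\sO_Y$. If $\sE^W_n$ is the value of $\sE$ on $W_nY$, one obtains in this way
\'Etesse's complex $\sE^W_n\otimes_{W_n\sO_Y}\WOm{n}{Y}$ \cite[II, 1]{Et88}.

Suppose that $Y$ is small, and let $\sE_n$ be the value of $\sE$ on $Y_n$. The map $t_F$
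defines a morphism of PD-thickenings $W_nY\to Y_n$. By the definition of a crystal, the
transition map $\sE_n\otimes_{\sO_{Y_n}}W_n\sO_Y\to\sE_n^W$ is bijective. The connections
being functorial, it induces an isomorphism of complexes
\begin{equation}\label{fCrystal}
\sE_n\otimes_{\sO_{Y_n}}\WOm{n}{Y}\riso\sE_n^W\otimes_{W_n\sO_Y}\WOm{n}{Y}.
\end{equation}

\subsection{}\label{Envelope}
Let $i:Z\inj Y$ be a closed immersion. By \cite[6.2]{BO}, the functor
$i_{\mathrm{crys}\,*}$ is exact, and $i_{\mathrm{crys}\,*}\sO_{Z/W_n}$ is a crystal in
$\sO_{Y/W_n}$-algebras, supported in $Z$. Its value on a PD-thickening $(T,\delta)$ is
the divided power envelope, compatible with $\delta$, of the ideal of $Z$ in $T$. The
transition maps are given by the functoriality of envelopes. The connection is the
derivation extending $d$ such that
\begin{equation}\label{fPD}
\nabla(x^{[j]})=x^{[j-1]}\otimes dx
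\end{equation}
for $x$ in the ideal of $Z$ and $j\ge1$.

\medskip
The following consequence of Theorem \ref{Homotopy} will not be needed later.

\begin{cor}\label{AllCrystals}
{\normalfont(i)} For every crystal $\sE$ in $\sO_{Y/W_n}$-modules, the morphism
\[ \RR u_{Y/W_n\,*}\,\sE\lra\sE_n^W\otimes_{W_n\sO_Y}\WOm{n}{Y} \]
defined in \cite[3.5]{Be12} is an isomorphism. Here $u_{Y/W_n}$ is the projection from
the crystalline topos to the Zariski topos.

{\normalfont(ii)} For every closed immersion $i:Z\inj Y$, the complex
$\RR u_{Z/W_n\,*}\sO_{Z/W_n}$ is isomorphic to
$(i_{\mathrm{crys}\,*}\sO_{Z/W_n})^W_n\otimes_{W_n\sO_Y}\WOm{n}{Y}$.
\end{cor}

\begin{proof}
Assertion (i) is local, so let $Y$ be small. By construction, the morphism is then
composed of the isomorphism $\RR u_{Y/W_n\,*}\sE\simeq\sE_n\otimes\Om{Y_n}$ of
\cite[7.1]{BO}, the homotopy equivalence $\tau$, and \eqref{fCrystal}. Assertion (ii)
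follows from (i) and the exactness of $i_{\mathrm{crys}\,*}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tubes and divided power envelopes}\label{sRigid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now write the de Rham complex of a tube in the form \eqref{fShape}.

\subsection{}\label{Rigid}
We refer to \cite{Be96}, \cite{Be97} and \cite[\S4]{BBE} for the following
constructions. Let $X\inj\PP$ be a closed immersion of a $k$-scheme into a smooth formal
$W$-scheme, and let $\mathrm{sp}:\,]X[_{\PP}\,\to X$ be the specialization map of its
tube. Put
\[ \sA_{X,\PP}=\mathrm{sp}_*\sO_{]X[_{\PP}},\qquad
\sR_{X,\PP}=\sA_{X,\PP}\otimes_{\sO_{\PP}}\Om{\PP}=\mathrm{sp}_*\Om{]X[_{\PP}} . \]
The complex $\sR_{X,\PP}$ is functorial in $(X,\PP)$, and its formation commutes with
restriction to open subsets of $\PP$. We use two standard facts.

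\smallskip
a) \emph{The terms of $\sR_{X,\PP}$ have no higher cohomology on affine open subsets
$U\subset X$.} Indeed, $]U[_{\PP}$ is the generic fibre of the completion of $\PP$ along
$U$, which is an affine formal scheme (\cite[0.2.6--0.2.7]{Be96}, \cite[\S7]{dJ95}). It
is therefore quasi-Stein, and its coherent sheaves have no higher cohomology
\cite[2.4]{Ki67}. As this holds for every $U$, the Leray spectral sequence of
$\mathrm{sp}$ gives the assertion.

b) \emph{If $X\inj\PP'$ is a second such immersion and $X$ is embedded diagonally in
$\PP\times_W\PP'$, then $\sR_{X,\PP}\to\sR_{X,\PP\times\PP'}$ is a quasi-isomorphism}
\cite[1.4--1.5]{Be97}.

\smallskip
These quasi-isomorphisms identify the various $\sR_{X,\PP}$ with a single object
$\RR\uG\rig(X/K)$ of $D^{\mathrm b}(X,K)$. For an arbitrary $k$-scheme $X$ of finite
type, take a finite affine open covering $(X_\alpha)$ and closed immersions
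$X_\alpha\inj\PP_\alpha$ into smooth affine formal schemes. For
$\ua=(\alpha_0,\ldots,\alpha_q)$, embed $X_{\ua}=\bigcap_lX_{\alpha_l}$ diagonally in
$\PP_{\ua}=\prod_l\PP_{\alpha_l}$, and let $j_{\ua}:X_{\ua}\to X$ be the inclusion. Then
$\RR\uG\rig(X/K)$ is represented by the total complex of the \v{C}ech bicomplex
\begin{equation}\label{fCech}
q\longmapsto\prod_{\ua=(\alpha_0,\ldots,\alpha_q)}j_{\ua\,*}\sR_{X_{\ua},\PP_{\ua}} .
\end{equation}
Changes of choices and functoriality are defined through common refinements, as spelled
out in \ref{ProofMain}. For proper $X$, one has by definition
$\RR\Gamma\rig(X/K)=\RR\Gamma(X,\RR\uG\rig(X/K))$.

\subsection{}\label{Limit}
For an inverse system $(C^{(m)}_n)_{m\ge0,\,n\ge1}$ of complexes of sheaves of
$W$-modules on $X$, put
\begin{equation}\label{fLim}
\Lim C^{(m)}_n=\varprojlim_m\Bigl(\bigl(\varprojlim_nC^{(m)}_n\bigr)_K\Bigr).
\end{equation}
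The limits are ordinary ones, taken in each degree. The functor $\Lim$ is additive and
commutes with taking sections.

Let $\sJ$ be the ideal of $X$ in $\PP$. Let $\sJ^{(m)}$ be the ideal generated by $p$ and
the $p^m$-th powers of the sections of $\sJ$; the powers of a set of generators suffice.
Let $\sP_n(\sJ^{(m)})$ be the divided power envelope of $\sJ^{(m)}\sO_{P_n}$, with the
connection given by \eqref{fPD}. These algebras are supported in $X$, and form an inverse
system in $m$ and $n$.

The next statement is the first isomorphism of \cite[4.5]{Be12}. The two maps used to
prove it are also Berthelot's.

\begin{prop}\label{Tube}
There is an isomorphism of complexes, functorial in $(X,\PP)$,
\[ \Lim\bigl(\sP_n(\sJ^{(m)})\otimes_{\sO_{P_n}}\Om{P_n}\bigr)\riso\sR_{X,\PP}. \]
\end{prop}

\begin{proof}
The $\Omega^j_{\PP}$ are locally free of finite rank. So it is enough to construct, for
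$\PP=\Spf A$, a functorial and horizontal isomorphism between the $A$-algebras of global
sections in degree $0$. Let $f_1,\ldots,f_s$ generate $\sJ$. Let $D_m$ be the divided
power envelope of $J^{(m)}=(p,f_1^{p^m},\ldots,f_s^{p^m})\subset A$, and let
\[ C_m=A[S_1,\ldots,S_s]/(pS_1-f_1^{p^m},\ldots,pS_s-f_s^{p^m}). \]
We denote $p$-adic completion by a hat. Since
$\Gamma(\PP,\sP_n(\sJ^{(m)}))=D_m/p^nD_m$ \cite[3.20, 3.30]{BO}, the algebra on the left
is $\varprojlim_m\widehat D_{m,K}$. On the other hand, $\widehat C_{m,K}$ is the Banach
algebra of functions on the affinoid of $\PP_K$ where $|g|\le|p|$ for all $g\in J^{(m)}$.
These affinoids form an increasing admissible covering of $]X[_{\PP}$
\cite[1.1.9]{Be96}. So the algebra on the right is $\varprojlim_m\widehat C_{m,K}$, the
transition maps coming from $C_{m+1}\to C_m$, $S_l\mapsto p^{p-1}S_l^p$.

The ideal $pC_m$ has divided powers $(pc)^{[j]}=(p^j/j!)\,c^j$ \cite[3.15]{BO}, and it
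contains the image of $J^{(m)}$. This gives a PD-morphism of $A$-algebras
$\varphi_m:D_m\to C_m$. In the other direction, the relation
$p!\,(f_l^{p^m})^{[p]}=f_l^{p^{m+1}}$ gives a morphism of $A$-algebras
\[ \psi_m:C_{m+1}\lra D_m,\qquad S_l\longmapsto(p-1)!\,(f_l^{p^m})^{[p]}. \]
It is a PD-morphism, since the divided powers of $D_m$ are compatible with those of $p$.
By the universal property of $D_{m+1}$, the composite $\psi_m\varphi_{m+1}$ is the
transition map $D_{m+1}\to D_m$. The composite $\varphi_m\psi_m$ sends $S_l$ to
$(p-1)!\,(pS_l)^{[p]}=p^{p-1}S_l^p$, so it is the transition map $C_{m+1}\to C_m$. These
two identities persist after completing and inverting $p$. Hence the maps
$\widehat\varphi_m:\widehat D_{m,K}\to\widehat C_{m,K}$ induce an isomorphism of inverse
limits.

For every $n$, the ring $\widehat D_m$ is the sum of $p^n\widehat D_m$ and the image of
$D_m$; moreover $A_K\to D_{m,K}$ is surjective. Consequently, a $K$-linear map from
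$\widehat D_{m,K}$ to a Banach space which is bounded on $\widehat D_m$ is determined by
its values on $A_K$. It follows that $\widehat\varphi_m$ is independent of the $f_l$,
functorial in $(X,\PP)$, and horizontal: each assertion is the equality of two such maps
which agree on $A_K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The comparison theorem}\label{sMain}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now state Berthelot's theorem and deduce it from Theorem \ref{Homotopy}.

\subsection{}\label{Def}
Let $Y$ be a smooth $k$-scheme, and $X\subset Y$ a closed subscheme with ideal $\sI$. Let
$X^{(m)}\subset Y$ be defined by the $p^m$-th powers of the sections of $\sI$, and let
$\sP^{(m)}_{X,Y}$ be the crystal attached to $Z=X^{(m)}$ in \ref{Envelope}. Its value
$\sP^{(m)\,W}_{X,Y,n}$ on $W_nY$ is the divided power envelope of
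$\Ker(W_n\sO_Y\to\sO_{X^{(m)}})$, compatible with the canonical divided powers of
$VW_{n-1}\sO_Y$. The complex of \cite[5.1]{Be12} is
\begin{equation}\label{fDef}
\sA^W_{X,Y}\otimesh_{W\sO_Y}\WOm{}{Y}:=
\Lim\bigl(\sP^{(m)\,W}_{X,Y,n}\otimes_{W_n\sO_Y}\WOm{n}{Y}\bigr).
\end{equation}
We abbreviate it to $\sW_{X,Y}$. It is supported in $X$ and functorial in $(X,Y)$, and
its formation commutes with restriction to open subsets of $Y$.

By a \emph{frame} for $Y$ we mean a closed immersion $Y\inj\PP$ into a smooth formal
$W$-scheme, together with a Frobenius lifting $F$ on $\PP$. A finite product of frames is
a frame, for the diagonal immersion. Any affine $Y$ has a frame in which $\PP$ is a formal
affine space. A morphism $(X',Y',\PP',F')\to(X,Y,\PP,F)$ is a morphism $\PP'\to\PP$ which
commutes with the Frobenius liftings and induces morphisms $Y'\to Y$ and $X'\to X$.

\begin{thm}[{Berthelot \cite[5.2]{Be12}}]\label{Main}
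Let $X\inj Y$ be a closed immersion of $k$-schemes of finite type, with $Y$ smooth.

{\normalfont(i)} Each frame $(\PP,F)$ for $Y$ determines a quasi-isomorphism of complexes
of sheaves of $K$-vector spaces on $X$
\begin{equation}\label{fMainF}
\gamma_{\PP}:\ \sA_{X,\PP}\otimes_{\sO_{\PP}}\Om{\PP}\lra
\sA^W_{X,Y}\otimesh_{W\sO_Y}\WOm{}{Y},
\end{equation}
functorial in $(X,Y,\PP,F)$. Under the identifications of
{\normalfont\ref{Rigid}~b)}, all frames give the same morphism in $D^{\mathrm b}(X,K)$.

{\normalfont(ii)} Whether or not $Y$ has a frame, there is a canonical isomorphism
\begin{equation}\label{fMainLoc}
\RR\uG\rig(X/K)\riso\sA^W_{X,Y}\otimesh_{W\sO_Y}\WOm{}{Y}
\end{equation}
in $D^{\mathrm b}(X,K)$. It is functorial in $(X,Y)$, and it is represented by
\eqref{fMainF} for any frame.

{\normalfont(iii)} For proper $X$, it induces an isomorphism in $D^{\mathrm b}(K)$,
functorial in $(X,Y)$,
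\begin{equation}\label{fMainGlob}
\RR\Gamma\rig(X/K)\riso\RR\Gamma(X,\sA^W_{X,Y}\otimesh_{W\sO_Y}\WOm{}{Y}).
\end{equation}
\end{thm}

We construct $\gamma_{\PP}$ in \ref{Morphism}, study it over small open subsets in
\ref{Sections}, and conclude in \ref{ProofMain}.

\subsection{}\label{Morphism}
Let $(\PP,F)$ be a frame for $Y$, and $\sJ$ the ideal of $X$ in $\PP$. The composite
\[ \sO_{P_n}\xrightarrow{\ t_F\ }W_n\sO_{P_1}\lra W_n\sO_Y \]
lifts the surjection $\sO_{P_n}\to\sO_Y$, so it sends $\sJ^{(m)}\sO_{P_n}$ into
$\Ker(W_n\sO_Y\to\sO_{X^{(m)}})$. It therefore extends uniquely to a PD-morphism
$\sP_n(\sJ^{(m)})\to\sP^{(m)\,W}_{X,Y,n}$. Together with
$\Om{P_n}\to\WOm{n}{P_1}\to\WOm{n}{Y}$, this gives morphisms of graded algebras
\begin{equation}\label{fFinite}
\sP_n(\sJ^{(m)})\otimes_{\sO_{P_n}}\Om{P_n}\lra
\sP^{(m)\,W}_{X,Y,n}\otimes_{W_n\sO_Y}\WOm{n}{Y}.
\end{equation}
They commute with the differentials, because the source is generated by $\Om{P_n}$ and
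the divided powers $x^{[j]}$, and \eqref{fPD} holds on both sides. Like $t_F$, they are
compatible with the transition maps and functorial in $(X,Y,\PP,F)$. Applying $\Lim$ and
Proposition \ref{Tube}, we obtain a functorial morphism
$\gamma_{\PP}:\sR_{X,\PP}\to\sW_{X,Y}$.

This is the morphism of \cite[5.7]{Be12}, where the PD-morphism above is written as a
composite of two, through the envelope of $X^{(m)}$ in $P_n$.

\begin{prop}\label{Sections}
For any frame $(\PP,F)$ for $Y$ and any small open subset $U\subset Y$, the morphism
\[ \gamma_{\PP}:\ \Gamma(X\cap U,\sR_{X,\PP})\lra\Gamma(X\cap U,\sW_{X,Y}) \]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
Removing the closed subset $Y\setminus U$ from $X$, $Y$ and $\PP$, we may assume that
$U=Y$. Then $X$ is affine.

Consider first the frame given by the toric lifting $(\Y,F)$. In this case
$\sJ^{(m)}\sO_{Y_n}$ is the ideal of $X^{(m)}$ in $Y_n$. By \ref{Envelope},
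$\sP_n(\sJ^{(m)})$ is thus the value of the crystal $\sP^{(m)}_{X,Y}$ on $Y_n$, and the
PD-morphism of \ref{Morphism} is the transition map for $W_nY\to Y_n$. So the isomorphism
\eqref{fCrystal} identifies \eqref{fFinite} with the morphism $\tau$ for
$\sM=\sP_n(\sJ^{(m)})$. The operators $\rho$ and $H$ of Theorem \ref{Homotopy} commute
with the transition maps in $m$ and $n$. We may therefore apply the additive functor
$\Gamma(X,\Lim(-))$ to the identities $\rho\tau=\Id$ and $\Id-\tau\rho=\nabla H+H\nabla$.
This shows that $\Gamma(X,\gamma_{\Y})$ is a homotopy equivalence.

For an arbitrary frame, functoriality gives a commutative diagram
\begin{equation}\label{fDiag}
\vcenter{\xymatrix@C=40pt{
\sR_{X,\PP}\ar[r]\ar[dr]_-{\gamma_{\PP}} &
\sR_{X,\PP\times\Y}\ar[d] &
\sR_{X,\Y}\ar[l]\ar[dl]^-{\gamma_{\Y}}\\
& \sW_{X,Y} & }}
\end{equation}
whose vertical arrow is $\gamma_{\PP\times\Y}$. The horizontal arrows are
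quasi-isomorphisms of bounded complexes by \ref{Rigid}~b). They remain so on global
sections, by \ref{Rigid}~a). Since $\gamma_{\Y}$ is a quasi-isomorphism on global
sections, so is $\gamma_{\PP\times\Y}$, and then so is $\gamma_{\PP}$.
\end{proof}

\subsection{}\label{ProofMain}
\textit{Proof of Theorem \ref{Main}.}
Small open subsets form a basis of the topology of $Y$, so Proposition \ref{Sections}
shows that $\gamma_{\PP}$ is a quasi-isomorphism on stalks. Diagram \eqref{fDiag}, with a
second frame in place of $\Y$, shows that its class does not depend on the frame. This
proves (i).

For (ii), choose a finite affine open covering $\fU=(U_\alpha)$ of $Y$, and an affine
frame $\PP_\alpha$ for each $U_\alpha$. Give $U_{\ua}=\bigcap_lU_{\alpha_l}$ the product
frame $\PP_{\ua}$, and put $X_{\ua}=X\cap U_{\ua}$. Let $\sR(\fU)$ be the total complex
of \eqref{fCech}, and let $\sW(\fU)$ be the total complex formed in the same way from the
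$j_{\ua\,*}\sW_{X_{\ua},U_{\ua}}$. By functoriality, the $\gamma_{\PP_{\ua}}$ define the
first arrow in
\begin{equation}\label{fRoof}
\sR(\fU)\lra\sW(\fU)\longleftarrow\sW_{X,Y}.
\end{equation}
The second arrow is the augmentation. It is a quasi-isomorphism, since the sheaf
\v{C}ech complex of an open covering is a resolution of any abelian sheaf. If
$U\subset Y$ is small, then $U\cap U_{\ua}$ is affine, as $Y$ is separated, and hence
small. By Proposition \ref{Sections}, $j_{\ua\,*}\gamma_{\PP_{\ua}}$ is a
quasi-isomorphism on sections over $X\cap U$ for all such $U$, and thus on stalks. As the
bicomplexes lie in the first quadrant, the first arrow is a quasi-isomorphism too. We
define \eqref{fMainLoc} by \eqref{fRoof}.

We check functoriality and independence of the choices together. Let
$g:(X',Y')\to(X,Y)$ be a morphism, and let $\fU'=(U'_\beta,\PP'_\beta)$ be a choice of
covering and frames for $Y'$. The affine open subsets $U'_\beta\cap g^{-1}(U_\alpha)$
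form a covering $\fU''$ of $Y'$, and the graph of $g$ provides them with the frames
$\PP'_\beta\times\PP_\alpha$. The two projections give a commutative diagram of complexes
\[ \xymatrix{
g^{-1}\sR(\fU)\ar[r]\ar[d] & g^{-1}\sW(\fU)\ar[d] & g^{-1}\sW_{X,Y}\ar[l]\ar[d]\\
\sR(\fU'')\ar[r] & \sW(\fU'') & \sW_{X',Y'}\ar[l]\\
\sR(\fU')\ar[r]\ar[u] & \sW(\fU')\ar[u] & \sW_{X',Y'}\ar[l]\ar@{=}[u] } \]
in which the horizontal arrows, and hence the upward ones, are quasi-isomorphisms. The
left column is the definition of the functoriality morphism of $\RR\uG\rig$. For $g=\Id$,
it is the canonical identification between two representatives of $\RR\uG\rig(X/K)$.
Hence \eqref{fMainLoc} is canonical and functorial.

Suppose that $Y$ has a frame $\PP$. Take for $(\PP_\alpha)$ an affine open covering of
$\PP$, and $U_\alpha=Y\cap\PP_\alpha$. The diagonals
$\bigcap_l\PP_{\alpha_l}\to\PP_{\ua}$ map $\sR(\fU)$ to the \v{C}ech resolution of
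$\sR_{X,\PP}$, and this identifies the two representatives of $\RR\uG\rig(X/K)$. Since
the diagonals are morphisms of frames, the first arrow of \eqref{fRoof} is this map
followed by the \v{C}ech resolution of $\gamma_{\PP}$. So \eqref{fMainLoc} is represented
by $\gamma_{\PP}$, which completes the proof of (ii).

Applying $\RR\Gamma(X,-)$ gives (iii). \hfill$\Box$

\subsection{}\label{Compact}
The variant with compact supports \cite[5.9]{Be12} is a formal consequence. Let
$Z\subset X$ be a closed subscheme. Denote by
$\sA^{\mathrm c,W}_{X\setminus Z,Y}\otimesh_{W\sO_Y}\WOm{}{Y}$ the total complex of
$\sW_{X,Y}\to\sW_{Z,Y}$. Similarly, $\RR\uG\rigc(X\setminus Z/K)$ is the total complex of
the restriction map between the complexes $\sR(\fU)$ for $X$ and for $Z$, formed with the
same covering and frames. For proper $X$, its hypercohomology is by definition the rigid
cohomology of $X\setminus Z$ with compact supports.

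\begin{cor}\label{CorMain}
Let $Z\inj X\inj Y$ be closed immersions, with $Y$ smooth over $k$. There is a canonical
isomorphism in $D^{\mathrm b}(X,K)$
\[ \RR\uG\rigc(X\setminus Z/K)\riso
\sA^{\mathrm c,W}_{X\setminus Z,Y}\otimesh_{W\sO_Y}\WOm{}{Y}, \]
functorial in $(Z,X,Y)$. With \eqref{fMainLoc} for $X$ and $Z$, it forms an isomorphism
of exact triangles. For proper $X$, it induces an isomorphism
\[ \RR\Gamma\rigc(X\setminus Z/K)\riso
\RR\Gamma(X,\sA^{\mathrm c,W}_{X\setminus Z,Y}\otimesh_{W\sO_Y}\WOm{}{Y}). \]
\end{cor}

\begin{proof}
All the morphisms of complexes in \ref{ProofMain} commute with restriction from $X$ to
$Z$. It suffices to pass to the total complexes of these restriction maps.
\end{proof}

\begin{rmk}
Let $X$ be smooth and $Y=X$. Then $\sP^{(m)\,W}_{X,X,n}=W_n\sO_X$ for all $m$, so that
$\sW_{X,X}=(\WOm{}{X})_K$. For $m=0$, \eqref{fFinite} is the morphism by which Illusie
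compares crystalline and de Rham-Witt cohomologies \cite[II, 1]{Il79}. Thus, for proper
and smooth $X$, \eqref{fMainGlob} is the natural map from rigid to rational crystalline
cohomology, followed by the Bloch-Illusie isomorphism.
\end{rmk}

\end{document}
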